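\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\colon\thinspace}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Special groups and finiteness of mapping degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real cohomology class of degree $n$ of a discrete group assigns a volume to every representation, in that group, of the fundamental group of a closed oriented $n$--manifold. For virtually compact special groups, it is shown that every manifold has a finite set of volumes if and only if the class vanishes on products with a circle. Hence a closed oriented aspherical manifold with such a fundamental group has finite mapping degree sets from all domains if and only if the fundamental groups of its finite covers are centerless. In particular, there is an aspherical $4$--manifold with this finiteness property and with zero simplicial volume, which solves a problem of Fauser and L\"oh.
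\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ be a discrete group and let $\omega\in H^n(\pi;\R)$, where $n\geq1$. For a closed oriented $n$--manifold $M$, a representation $\rho\co\pi_1(M)\to\pi$ has the \emph{volume}
$$\vol_\omega(M,\rho)=\langle\rho^*\omega,[M]\rangle.$$
(Manifolds are smooth and connected throughout.) If $\omega$ is the orientation class of a closed aspherical manifold $N$, these volumes are the degrees of the maps $M\to N$. Following Derbez--Liu--Sun--Wang \cite{DLSW}, a closed oriented $n$--manifold $N$ is said to have \emph{Property D} if, for each closed oriented $n$--manifold $M$, only finitely many integers occur as degrees of maps $M\to N$. Such manifolds are also called strongly inflexible \cite{FL}.

Two classical invariants detect Property D. One is the simplicial volume \cite{Gromov}. The other is the representation volume $\mathrm V(M,G)$ of Brooks--Goldman \cite{BG}. Here $G$ is a connected Lie group with a maximal compact subgroup $H$, the class $\omega$ comes from an invariant volume form on $G/H$, and one takes the supremum of $|\vol_\omega(M,\rho)|$. The main theorem of \cite{DLSW} shows that there are finitely many such volumes if $G$ has a closed cocompact connected semisimple subgroup. In dimension $3$, these invariants of finite covers led to a complete list of the manifolds with Property D \cite{DW,DSW}. In higher dimensions much less is known about aspherical manifolds, and \cite{DLSW} asks how far the two invariants are from being sufficient.

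We establish finiteness by a different method, which gives a necessary and sufficient condition in all dimensions. For $g\in\pi$ with centralizer $Z(g)$, and for $\beta\in H_{n-1}(Z(g);\Z)$, let $g\times\beta$ be the image of $[S^1]\times\beta$ under the homomorphism $\Z\times Z(g)\to\pi$ given by $(k,x)\mapsto g^kx$. Call a class of $H_n(\pi;\R)$ \emph{swept} if it is a real linear combination of such classes. For an integral homology class $\alpha$, let $\|\alpha\|_\Z$ be the least number of simplices, counted with multiplicity, in an integral singular cycle representing it. A group is \emph{virtually compact special} if some finite-index subgroup is the fundamental group of a compact special cube complex in the sense of Haglund--Wise \cite{HW}. Examples include all the finite-index subgroups of finitely generated right-angled Artin and Coxeter groups.

\begin{theorem}\label{main-volume}
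Let $\pi$ be a virtually compact special group. The following are equivalent for $\omega\in H^n(\pi;\R)$.
\begin{enumerate}
\item For every closed oriented $n$--manifold $M$, the function $\vol_\omega(M,\cdot)$ on $\mathrm{Hom}(\pi_1(M),\pi)$ has finite image.
\item For every such $M$, this function is bounded.
\item The class $\omega$ vanishes on all swept classes.
\end{enumerate}
When they hold, there is a constant $C$ such that for all $\alpha\in H_n(\pi;\Z)$,
\begin{equation}\label{exponential}
|\langle\omega,\alpha\rangle|\leq C^{\|\alpha\|_\Z}.
\end{equation}
\end{theorem}

For word-hyperbolic groups, every class of degree at least $2$ is bounded \cite{Mineyev}, and this gives a linear estimate in place of (\ref{exponential}). The content of the theorem lies in groups with flats, where the classes in question need not be bounded. For aspherical manifolds the criterion takes a simple form.

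\begin{theorem}\label{main-degree}
Let $N$ be a closed oriented aspherical manifold of positive dimension whose fundamental group is virtually compact special. The following are equivalent.
\begin{enumerate}
\item The manifold $N$ has Property D.
\item No closed manifold of the form $S^1\times M'$ maps to $N$ with nonzero degree.
\item Every finite-index subgroup of $\pi_1(N)$ has trivial center.
\end{enumerate}
When they hold, there is a constant $C$ such that $|\deg f|\leq C^m$ for every map $f$ to $N$ from a closed oriented manifold of the same dimension, triangulated with $m$ top-dimensional simplices.
\end{theorem}

Fauser and L\"oh \cite{FL} exhibited manifolds with Property D and zero simplicial volume in dimension $3$ and in all dimensions at least $5$. Their examples are circle bundles over hyperbolic surfaces and products of these with hyperbolic manifolds. They left dimension $4$ open, and the problem is recalled in \cite[Sections 1 and 10]{DLSW}. The closest later result known to us is due to Neofytidis--Sun--Tian--Wang--Wang \cite{NSTWW}. It gives finiteness for maps to a circle bundle with non-torsion Euler class over a hyperbolic manifold, provided that the domain is also a circle bundle. Theorem \ref{main-degree} settles dimension $4$, with examples that escape the representation volumes of \cite{DLSW} as well.

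\begin{theorem}\label{main-example}
For every $n\geq4$ there is a closed oriented aspherical $n$--manifold $N$, with virtually compact special fundamental group, such that:
\begin{enumerate}
\item $N$ has Property D;
\item $\|2^k[N]\|_\Z=O(k)$, so the simplicial volume of $N$ is zero;
\item $\mathrm V(N',G)=0$ for every finite cover $N'$ of $N$ and every connected Lie group $G$ with $\dim G/H=n$ that has a closed cocompact connected semisimple subgroup.
\end{enumerate}
\end{theorem}

Statement (2) shows that the exponential order of (\ref{exponential}) is optimal. Statement (3) answers \cite[Question 1]{DLSW} for the Lie groups covered by the finiteness theorem of that paper. The question as posed there allows every Lie group with finite representation volume, and we do not settle it in that generality.

A \emph{finite functorial semi-norm} on $H_n(-;\R)$ assigns to the $n$--th homology of every space a real-valued semi-norm which continuous maps do not increase.

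\begin{corollary}\label{main-seminorm}
For a virtually compact special group $\pi$, all finite functorial semi-norms vanish on a class of $H_n(\pi;\R)$ if and only if that class is swept. Moreover, some finite functorial semi-norm on $H_4(-;\R)$ is nonzero on a class of zero $\ell^1$--semi-norm.
\end{corollary}

The last assertion was also left open in \cite{FL}.

A few words about the proof may help the reader. A discrete target leaves no room to deform a representation, so we deform a cycle instead. We first replace each simplex by a bounded number of \emph{boxes}, which are products of edge paths of arbitrary lengths. We then record each path by finitely many counting functions. A cycle with $m$ simplices becomes a solution of a linear system in $O(m)$ unknowns, and its volume extends to a polynomial on the space of real solutions. The derivative of this polynomial is the value of $\omega$ on a swept class. So the polynomial is constant, and it can be evaluated at a small solution given by Cramer's rule.

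The factorization of the derivative is modeled on the rigidity argument for Lie groups in \cite[Section 7]{DLSW}. The counting functions are relatives of the quasimorphisms of Brooks \cite{Brooks}, and our normal paths are a variant of lexicographic normal forms in graph products \cite{HM}. The reduction to Coxeter groups rests on the virtual retractions of Haglund--Wise.

\tableofcontents

\section{Right-angled Coxeter groups}\label{Sec-Coxeter}

This section fixes notation and introduces boxes. Let $W$ be a right-angled Coxeter group with finite standard generating set $V$. The elements of $V$ are called \emph{colors}. Write $u\perp v$ if $u,v$ are distinct commuting colors. For $I,J\subset V$, write $I\perp J$ if $u\perp v$ for all $u\in I$ and $v\in J$. Let $J^\perp$ be the largest $I$ with $I\perp J$, and let $W_J$ be the subgroup generated by $J$.

\subsection{Walls and gates}
The Davis complex $\Sigma$ is a CAT(0) cube complex with vertex set $W$, in which $x$ and $xv$ are joined by an edge of color $v$. All the edges dual to a wall (hyperplane) have one color. If two walls cross, their colors satisfy $u\perp v$. Geodesics and convexity are understood combinatorially. We use the following standard facts; see \cite{Davis,Roller}, and \cite[Section 5.3]{AB} for (W3).

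\begin{itemize}
\item[(W1)] An edge path is geodesic if and only if it crosses no wall twice. Half-spaces are convex. Two walls cross if and only if all four intersections of their half-spaces contain vertices. The convex hull of a finite set of vertices is finite, and is crossed exactly by the walls separating the set.
\item[(W2)] A convex subcomplex $C$ has a \emph{gate map} $g_C$. For every vertex $y\in C$, the vertex $g_C(x)\in C$ lies on a geodesic from $x$ to $y$. The walls separating $x$ from $g_C(x)$ are those separating $x$ from $C$. The walls separating $g_C(x)$ from $g_C(x')$ are those which cross $C$ and separate $x$ from $x'$. If $C'$ is convex, then $g_C(C')$ is convex, and it equals $C\cap C'$ when this intersection is nonempty.
\item[(W3)] Every \emph{standard coset} $xW_J$ spans a convex subcomplex. The gate image of one standard coset in another is a standard coset. The vertices adjacent to a wall of color $a$ on one side form a coset of $W_{\{a\}^\perp}$, which is crossed exactly by the walls crossing the given wall.
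\item[(W4)] Any three vertices have a \emph{median}, which lies on the majority side of every wall. The closure of $k$ vertices under medians has at most $2^{2^k}$ elements.
\end{itemize}

\subsection{Boxes}
For a word $w$ in the alphabet $V$, let $\supp w$ be its set of letters, $\bar w$ its value in $W$, and $w^{-1}$ the reversed word. The empty word is allowed. A \emph{$k$--box} is a symbol
$$[x;w_1,\dots,w_k],$$
where $x\in W$ and $\supp w_i\perp\supp w_j$ for $i\neq j$. Its \emph{vertices} are the elements $x\bar p_1\cdots\bar p_k$, where $p_i$ is a prefix of $w_i$. It \emph{lies in} a convex subcomplex if all its vertices do. Let $B_k$ be the free abelian group on the $k$--boxes, with $W$ acting on the left through $x$. Define
$$\partial[x;w_1,\dots,w_k]=\sum_i(-1)^{i-1}\big([x\bar w_i;\dots,\widehat{w_i},\dots]-[x;\dots,\widehat{w_i},\dots]\big).$$

A box whose words are single letters describes an oriented cube of $\Sigma$. A general box describes a product of edge paths, and the sum of the unit cubes in this product defines an equivariant chain map to the cellular chain complex,
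$$\ch\co B_*\to C_*(\Sigma;\Z).$$
The following elements of its kernel are called \emph{relators}:
\begin{align}
&[x;\dots,u,w,\dots]+[x;\dots,w,u,\dots],\tag{R1}\\
&[x;\dots,uw,\dots]-[x;\dots,u,\dots]-[x\bar u;\dots,w,\dots],\tag{R2}\\
&[x;\dots,w,\dots]+[x\bar w;\dots,w^{-1},\dots].\tag{R3}
\end{align}
A \emph{sum of $m$ boxes}, or of $m$ relators, means a sum of at most $m$ of them, with signs and possibly with repetitions. The lengths of the words are never restricted.

\section{Straightening}\label{Sec-straightening}

In this section, we show that a simplex can be replaced by boundedly many boxes, compatibly with its faces. Let $\Z[W^{*+1}]$ be the homogeneous bar complex.

\begin{theorem}\label{straightening}
There are $W$--equivariant homomorphisms $\Phi\co\Z[W^{k+1}]\to B_k$ and constants $c_k$, for $k\geq0$, with the following properties. In degree zero, $\Phi(x)=2^{|V|}[x]$. For every $\sigma\in W^{k+1}$, the chain $\Phi(\sigma)$ is a sum of $c_k$ boxes, and $\partial\Phi(\sigma)-\Phi(\partial\sigma)$ is a sum of $c_k$ relators.
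\end{theorem}

We first work in convex subcomplexes whose walls can be oriented coherently, one color at a time. We then sum over the orientations, and finally subdivide a general simplex into pieces of that kind. Fix a total order on $V$.

\subsection{Normal paths}

\begin{definition}
An \emph{oriented region} is a finite convex subcomplex $C$ together with a choice of a \emph{positive} half-space $h^+$ for each wall $h$ crossing $C$, such that the positive half-spaces of any one color are totally ordered by inclusion.

A geodesic edge path in $C$ is \emph{normal} if the following holds for any two of its edges $e,f$ whose walls cross: if the color of $e$ is the least color on the subpath between $e$ and $f$, ends included, then $f$ lies on the positive side of the wall of $e$.
\end{definition}

Orientations restrict to convex subcomplexes. If $C$ is orientable and its edges have $c$ colors, then it has exactly $2^c$ orientations. Indeed, the choice for one wall determines the choices for all walls of that color, and these can be reversed together.

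Subpaths and reverses of normal paths are normal. So is any path in $C$ which is \emph{parallel} to a normal path, in the sense that it crosses the same walls in the same order and directions.

\begin{lemma}\label{normal}
Any two vertices $p,q$ of an oriented region are joined by a unique normal path. If this path, starting at $p$, crosses a wall $h$ of its least color in the positive direction, then it enters $h^+$ at $g_{h^+}(p)$.
\end{lemma}

\begin{proof}
Use induction on the number of colors of the walls separating $p$ from $q$. Let $a$ be the least of them. After interchanging $p$ and $q$ if necessary, the separating walls of color $a$ satisfy $p\notin h_1^+\supset\dots\supset h_s^+\ni q$. By definition, a geodesic from $p$ to $q$ is normal exactly when no wall met before any $h_i$ crosses that $h_i$, and all its maximal subpaths without the color $a$ are normal.

The first condition says that every wall met before $h_i$ separates $p$ from $h_i^+$. Equivalently, the path enters $h_i^+$ at $p_i=g_{h_i^+}(p)$. By (W2), the vertices $p,\,p_1a,\,p_1,\dots,p_sa,\,p_s,\,q$ lie in this order on a geodesic. The induction hypothesis fills the remaining gaps uniquely.
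\end{proof}

A box $[x;w_1,\dots,w_k]$ lying in $C$ is \emph{normal} if the paths from $x$ reading the words $w_i$ are normal. The parallel paths in the box are then normal too. Hence faces of normal boxes are normal, and so are the boxes obtained by permuting, cutting or reversing words as in (R1)--(R3).

\subsection{Layers}
Let $C$ be an oriented region other than a vertex, and let $a$ be its least color. Number its walls of color $a$ so that $h_1^+\supset\dots\supset h_s^+$. They separate $C$ into \emph{layers} $C_0,\dots,C_s$, with $h_i$ between $C_{i-1}$ and $C_i$. The layers are disjoint oriented regions with fewer colors.

An \emph{ascent over $[i,j]$} is a normal path in $C$ whose first edge crosses $h_i$ and whose last edge crosses $h_j$, both positively. By Lemma \ref{normal}, it ends at the gate in $h_j^+$ of its initial vertex, and so it is determined by that vertex.

\begin{lemma}\label{transport}
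Every integer interval $[i,j]\subset[1,s]$ has a partition into at most $|V|$ subintervals with the following property. For each subinterval $[i',j']$ there are a convex subcomplex $P\subset C_{i'-1}$ and a word $u$ such that:
\begin{enumerate}
\item every ascent over $[i,j]$ crosses $h_{i'}$ from a vertex of $P$;
\item the colors of $P$ belong to $(\supp u)^\perp$, and from each vertex of $P$ the path reading $u$ is an ascent over $[i',j']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_l\subset\Sigma$ be the standard coset adjacent to $h_l$ on the negative side, and put $A_l=g_{R_i}(R_l)$ for $i\leq l\leq j$. This is a standard coset, crossed exactly by the walls that cross both $h_i$ and $h_l$. A geodesic from a vertex of $R_{l+1}$ to its gate in $R_i$ crosses $h_l$, so it contains a vertex of $R_l$ with the same gate. Therefore $A_{l+1}\subset A_l$. A strictly decreasing chain of standard cosets in $R_i$ has at most $|V|$ terms. Partition $[i,j]$ into the maximal intervals on which $A_l$ is constant.

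For one of these intervals $[i',j']$, put $P=g_{R_{i'}}(C\cap R_i)$. It is a convex subcomplex of $C\cap R_{i'}$ by (W2), and (1) follows from Lemma \ref{normal}. Write $g$ for the gate map to $h_{j'}^+$. For a vertex $y\in P$, we have $g(y)\in C$, and the normal path from $y$ to $g(y)$ is an ascent over $[i',j']$, again by Lemma \ref{normal}. Let $u$ be its word.

Suppose that $y'=yv\in P$ is adjacent to $y$ across a wall $h$. Then $h$ crosses $h_i$ and $h_{i'}$, and hence $h_{j'}$, since $A_{i'}=A_{j'}$. Thus $h$ is the only wall separating $g(y)$ from $g(y')$, and it separates $\{y,g(y)\}$ from $\{y',g(y')\}$. Each wall met by the ascent from $y$ separates $\{y,y'\}$ from $\{g(y),g(y')\}$, so it crosses $h$ by (W1). Consequently $v\in(\supp u)^\perp$. The path from $y'$ reading $u$ is parallel to the ascent from $y$ and ends at $g(y')$, so it is an ascent. Since $P$ is connected, (2) follows.
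\end{proof}

For $(P,u)$ as above and a box lying in $P$, put
$$u*[x;w_1,\dots,w_k]=[x;u,w_1,\dots,w_k],$$
and extend linearly. The resulting boxes lie in $C$. This operation takes normal boxes to normal boxes and relators to relators, and $\ch(u*b)$ depends only on $\ch(b)$. If $b'$ is obtained from $b$ by replacing each base vertex $x$ with $x\bar u$, then
\begin{equation}\label{prism}
\partial(u*b)=b'-b-u*\partial b.
\end{equation}

In the next two lemmas, \emph{boundedly many} means that the number is bounded in terms of $W$, $k$ and $m$ alone. All the relators that appear consist of boxes lying in $C$.

\begin{lemma}\label{layers}
Let $z$ be a sum of $m$ normal $k$--boxes in $C$, with $k\geq1$. There are boundedly many indices $0=s_0<\dots<s_r=s$, and pairs $(P_t,u_t)$ satisfying Lemma \ref{transport} (2) for the intervals $[s_{t-1}+1,s_t]$, such that $z$ differs by boundedly many relators from
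\begin{equation}\label{decomposition}
\sum_{t=0}^r z_t+\sum_{t=1}^r u_t*b_t.
\end{equation}
Here $z_t$ and $b_t$ are sums of boundedly many normal boxes in $C_{s_t}$ and in $P_t$, respectively.
\end{lemma}

\begin{proof}
At most one word of a box contains $a$. By (R1) and (R3), we may suppose that it is the first word and that it crosses the walls $h_i$ positively. Mark $C_0$, $C_s$, and the lowest and highest layers met by each box. For any two consecutive marked layers $C_{i-1}$ and $C_j$, apply Lemma \ref{transport} to $[i,j]$. The resulting subintervals define the $s_t$ and the pairs $(P_t,u_t)$.

Use (R2) to cut each word containing $a$ just before it crosses any $h_{s_{t-1}+1}$ and just after it crosses any $h_{s_t}$. The resulting boxes without the color $a$ lie in the layers $C_{s_t}$. Consider any other resulting box $[x;u,w_2,\dots,w_k]$. From each vertex of $[x;w_2,\dots,w_k]$, the word $u$ reads an ascent over some $[s_{t-1}+1,s_t]$. Within the uncut box, this ascent extends to one over the corresponding interval $[i,j]$. So the vertex lies in $P_t$, and $u=u_t$.
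\end{proof}

\begin{lemma}\label{filling}
Let $z$ be a sum of $m$ normal $k$--boxes in an oriented region $C$.
\begin{enumerate}
\item If $\ch(z)=0$, then $z$ is a sum of boundedly many relators.
\item If $\ch(z)$ is a reduced cycle, then $\ch(z)=\partial\,\ch(y)$ for a sum $y$ of boundedly many normal $(k+1)$--boxes in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, statement (1) is trivial and (2) follows by joining vertices in pairs by normal paths. For $k\geq1$, use induction on the number of colors of $C$. If $C$ is a vertex, all words are empty and every box is minus a relator (R2). Otherwise we may assume that $z$ has the form (\ref{decomposition}).

The part of $\ch(z)$ on the cubes crossed by $h_{s_{t-1}+1}$ is the product of an edge of color $a$ with $\ch(b_t)$. In case (1), this gives $\ch(b_t)=0$. By induction $b_t$ is a sum of boundedly many relators in $P_t$, so $u_t*b_t$ is a sum of boundedly many relators in $C$. Since the layers are disjoint, we then have $\ch(z_t)=0$ for each $t$, and induction applies to $z_t$.

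In case (2), the same description shows that $\ch(b_t)$ is a cycle. If $k=1$, the sum of its coefficients is the intersection number of $\ch(z)$ with a separating wall, which is zero. By induction, $\ch(b_t)=\partial\,\ch(y_t)$ for a sum $y_t$ of boundedly many normal boxes in $P_t$. By (\ref{prism}),
$$\ch(z)+\partial\,\ch\Big(\sum_tu_t*y_t\Big)=\ch\Big(\sum_tz_t+\sum_t(y_t'-y_t)\Big).$$
The right-hand side is a cycle given by boundedly many normal boxes in the layers $C_{s_t}$. Its part in each layer is a cycle, and we fill that part by induction.
\end{proof}

\subsection{An acyclicity lemma}
Call a finite set of vertices, or a tuple of vertices, \emph{orientable} if its convex hull is. For a finite set $S\subset W$, the orientable subsets of $S$ form a simplicial complex $Y(S)$.

\begin{lemma}\label{acyclic}
If $S$ is nonempty and closed under medians, then $Y(S)$ is acyclic over $\Z$.
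\end{lemma}

\begin{proof}
Use induction on $|S|$. If $S$ is orientable, $Y(S)$ is a simplex. The walls of one color separating $S$ are disjoint, so they are dual to the edges of a finite tree. If $S$ is not orientable, one of these trees has a vertex of valence at least $3$. This gives three disjoint half-spaces $H_1,H_2,H_3$ of one color, each meeting $S$. No orientable set meets all three, so
$$Y(S)=Y(S\setminus H_1)\cup Y(S\setminus H_2)\cup Y(S\setminus H_3).$$
The sets $S\setminus H_i$ and their intersections are proper subsets of $S$, closed under medians. They are nonempty, because they contain the median of three points chosen from the sets $S\cap H_i$. So the three subcomplexes and all their intersections are acyclic. The Mayer--Vietoris sequence gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{straightening}}
Consider pairs $(\sigma,o)$, where $\sigma\in W^{k+1}$ and $o$ is an orientation of its convex hull. We choose a sum $\psi(\sigma,o)$ of normal $k$--boxes in that hull by induction on $k$, so that $\psi(x,o)=[x]$ in degree zero and
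\begin{equation}\label{defect}
\partial\psi(\sigma,o)-\sum_i(-1)^i\psi(\partial_i\sigma,o)
\end{equation}
lies in the kernel of $\ch$. Here the faces carry the restricted orientations. The last sum realizes a reduced cycle by induction, so Lemma \ref{filling} (2) provides $\psi(\sigma,o)$ with a number of boxes bounded in terms of $W$ and $k$. As $W$ acts freely on the pairs, the choices can be made equivariantly. By Lemma \ref{filling} (1), the element (\ref{defect}) is a sum of boundedly many relators.

If the hull of an orientable tuple $\sigma$ has $c(\sigma)$ colors, put
$$\Psi(\sigma)=2^{|V|-c(\sigma)}\sum_o\psi(\sigma,o).$$
Each orientation for a face $\tau$ extends in exactly $2^{c(\sigma)-c(\tau)}$ ways. Thus $\partial\Psi(\sigma)-\Psi(\partial\sigma)$ is a sum of boundedly many relators.

For an arbitrary tuple $\sigma$, let $S(\sigma)$ be the median closure of its entries. By Lemma \ref{acyclic}, we can construct inductively an equivariant chain map $\phi$ of the bar complex which is the identity in degree zero and takes $\sigma$ into the ordered chain complex of $Y(S(\sigma))$. At each step, choose a filling of $\phi(\partial\sigma)$ with the least number of simplices. By (W4) and induction, only finitely many filling problems arise in each degree, up to isomorphism. So the number of simplices in $\phi(\sigma)$ is bounded in terms of $k$. The map $\Phi=\Psi\circ\phi$ has all the required properties.\qed

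\section{Volume rigidity of box cycles}\label{Sec-rigidity}

Let $\Gamma$ be a torsion-free normal subgroup of finite index in $W$. Put $Q=W/\Gamma$ and $X=\Gamma\backslash\Sigma$. Then $X$ is a finite cube complex and a classifying space for $\Gamma$. Its vertex set is $Q$, and $Q$ acts on it on the left. In this section, boxes and relators are taken modulo $\Gamma$, so their base vertices belong to $Q$. We write $\bar w$ for the value of a word in $Q$, and cellular chains have real coefficients.

\begin{theorem}\label{rigidity}
Let $\omega$ be a cellular $n$--cocycle of $X$ which vanishes on swept classes. There is a constant $C$ with the following property. If $z$ is a sum of $m$ boxes of dimension $n$ and $\partial z$ is a sum of $m$ relators, then
$$|\omega(\ch(z))|\leq C^m.$$
\end{theorem}

For $J\subset V$, let $X^J$ be the subcomplex of all cubes whose colors lie in $J$. Let $X_J$ be its component containing the vertex $1$. The vertex set of $X_J$ is the image $Q_J$ of $W_J$. The rule $(q,q')\mapsto qq'$ defines a cubical map
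\begin{equation}\label{product}
X^J\times X_{J^\perp}\to X.
\end{equation}
We write $a\times b$ for the induced product of chains. It satisfies the Leibniz rule, and on chains of complexes $X_{J_1},\dots,X_{J_k}$ with $J_i\perp J_j$ it is associative and graded commutative. Multiplication by vertices gives a right action of $Q_{J^\perp}$ on $C_*(X^J)$, and
\begin{equation}\label{commute}
qa=aq\qquad\text{for }a\in C_*(X_J),\ q\in Q_{J^\perp}.
\end{equation}
Let $c(w)\in C_1(X_{\supp w})$ be the chain of the path from $1$ reading $w$. Then
\begin{equation}\label{realization}
\ch[q;w_1,\dots,w_k]=q\big(c(w_1)\times\dots\times c(w_k)\big),
\end{equation}
and
\begin{equation}\label{path}
c(uw)=c(u)+\bar u\,c(w),\qquad c(w)+\bar w\,c(w^{-1})=0.
\end{equation}

\subsection{Counting cycles}
Let $Z_J$ be the space of $1$--cycles of $X^J$. For nonempty $J$ and a word $w$, set
$$U_J(w)=\begin{cases}Z_J\cap C_1(X_{\supp w})&\text{if }J\subset\supp w,\\0&\text{otherwise.}\end{cases}$$
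The next lemma splits a path into contributions from these spaces, almost additively. Give $C_1(X)$ the inner product in which the edges are orthonormal.

\begin{lemma}\label{counting}
There are a constant $K$ and chains $r(w)\in C_1(X_{\supp w})$ and $\mu_J(w)\in U_J(w)$, for all words $w$ and all nonempty $J\subset V$, such that:
\begin{enumerate}
\item $c(w)=r(w)+\sum_J\mu_J(w)$ and $|r(w)|\leq K$;
\item $|\mu_J(uw)-\mu_J(u)-\bar u\,\mu_J(w)|\leq K$;
\item $\mu_J(w)+\bar w\,\mu_J(w^{-1})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell(w)$ be the orthogonal projection of $c(w)$ to the space of $1$--cycles of $X_{\supp w}$, and put $r(w)=c(w)-\ell(w)$. The chain $r(w)$ is determined by $\supp w$ and by its boundary $\bar w-1$, so it takes finitely many values. Since $\bar w$ acts as an automorphism of $X_{\supp w}$, formula (\ref{path}) gives $\ell(w)+\bar w\,\ell(w^{-1})=0$.

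For $I\subset V$, define
$$\lambda_I(w)=\sum\bar p\,\ell(w').$$
The sum is over the factorizations $w=pw'p'$ in which $w'$ is a maximal nonempty run of letters from $I$. This is a cycle supported in $X^I\cap X_{\supp w}$, and
$$\lambda_\emptyset(w)=0,\qquad\lambda_V(w)=\ell(w),\qquad\lambda_I(w)=\lambda_{I\cap\supp w}(w).$$
Identity (3) holds for $\lambda_I$, run by run. When $u$ and $w$ are concatenated, the runs are unchanged, except that a final run $u'$ of $u$ may merge with an initial run $w'$ of $w$. So $\lambda_I(uw)-\lambda_I(u)-\bar u\,\lambda_I(w)$ is either zero or a translate of
$$\ell(u'w')-\ell(u')-\overline{u'}\,\ell(w')=-r(u'w')+r(u')+\overline{u'}\,r(w'),$$
which is bounded. Now put
$$\mu_J(w)=\sum_{I\subset J}(-1)^{|J\setminus I|}\lambda_I(w).$$
If some $v\in J$ does not occur in $w$, the terms for $I$ and $I\cup\{v\}$ cancel in pairs. Hence $\mu_J(w)\in U_J(w)$ in all cases. M\"obius inversion gives $\sum_J\mu_J=\lambda_V$, which proves (1). Statements (2) and (3) are inherited from the $\lambda_I$.
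\end{proof}

\subsection{The deformation space}
Let $z$ be as in Theorem \ref{rigidity}, and fix an expression of $\partial z$ as a sum of $m$ relators. Let $\mathcal W$ be the set of words occurring in $z$ or in these relators. It has at most $4nm$ elements. Consider the families $\xi=(\xi_J(w))$, indexed by $w\in\mathcal W$ and nonempty $J\subset V$, which satisfy
\begin{equation}\label{system}
\begin{gathered}
\xi_J(w)\in U_J(w),\\
\xi_J(uw)-\xi_J(u)-\bar u\,\xi_J(w)=\mu_J(uw)-\mu_J(u)-\bar u\,\mu_J(w),\\
\xi_J(w)+\bar w\,\xi_J(w^{-1})=0.
\end{gathered}
\end{equation}
The second line is imposed for each cut occurring in one of the chosen relators (R2), and the third for each reversal occurring in one of the chosen relators (R3). The solutions form a real affine space $L$ which contains $\mu$.

For $\xi\in L$, put
$$c_\xi(w)=r(w)+\sum_J\xi_J(w)\in C_1(X_{\supp w}).$$
This chain has boundary $\bar w-1$, and $c_\xi$ satisfies (\ref{path}) for the chosen cuts and reversals. Define $\ch_\xi$ by formula (\ref{realization}) with $c_\xi$ in place of $c$. Then
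$$F(\xi)=\omega(\ch_\xi(z))$$
is a polynomial function on $L$, and $F(\mu)=\omega(\ch(z))$.

\subsection{The derivative is swept}

\begin{lemma}\label{constant}
The function $F$ is constant on $L$.
\end{lemma}

\begin{proof}
Fix $\xi\in L$ and a tangent vector $\eta$, that is, a solution of the homogeneous system associated with (\ref{system}). For each nonempty $J$, consider the chain complex
$$T_J=Z_J\otimes_{\R[Q_{J^\perp}]}C_*(X_{J^\perp})$$
with differential $1\otimes\partial$. The product (\ref{product}) defines a linear map $\theta_J\co T_J\to C_{*+1}(X)$.

In a box whose words belong to $\mathcal W$, call a word \emph{active} if its support contains $J$. There is at most one active word, and if there is one, the supports of the others lie in $J^\perp$. If $w_i$ is active, define
$$\Delta_J[q;w_1,\dots,w_k]=(-1)^{i-1}\,q\,\eta_J(w_i)\otimes\prod_{j\neq i}c_\xi(w_j)\ \in T_J,$$
where the product is taken in order and the empty product is the vertex $1$. Put $\Delta_J=0$ on boxes without an active word. Since $\eta_J$ vanishes on inactive words, the Leibniz rule gives
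\begin{equation}\label{factorization}
\frac{d}{dt}\Big|_{t=0}\ch_{\xi+t\eta}(z)=\sum_J\theta_J(\Delta_Jz).
\end{equation}

We claim that $\Delta_Jz$ is a cycle. If $w_i$ is active and $\supp u\perp\supp w_i$, then (\ref{commute}) gives
\begin{equation}\label{slide}
q\bar u\,\eta_J(w_i)\otimes b=q\,\eta_J(w_i)\otimes\bar u\,b.
\end{equation}
Apply $\Delta_J$ to the boundary of a box. The two faces which omit the active word contribute zero. By (\ref{slide}), the two faces which omit another word $w_j$ contribute the term in which $c_\xi(w_j)$ is replaced by its boundary $\bar w_j-1$. Comparing signs, we obtain $\Delta_J\partial=-\partial\Delta_J$.

Next, $\Delta_J$ annihilates each of the chosen relators. For (R1) this is graded commutativity. For (R2) or (R3) there are three cases. If the word being cut or reversed is active, the second tensor factor is common to all the terms, and we use the homogeneous equation for $\eta_J$. This remains valid when a piece of the cut word is inactive, because $\eta_J$ vanishes on that piece. If another word is active, we use (\ref{slide}) and the identities (\ref{path}) for $c_\xi$. If no word is active, all terms are zero. Therefore $\partial\Delta_Jz=-\Delta_J\partial z=0$, as claimed.

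The group $Q_{J^\perp}$ is finite. By averaging, the cycle $\Delta_Jz$ lifts to a cycle of $Z_J\otimes_\R C_*(X_{J^\perp})$. It is thus a linear combination of tensors $\gamma\otimes b$, where $\gamma$ is a loop in $X^J$ and $b$ is an integral $(n-1)$--cycle of $X_{J^\perp}$. The cycle $\theta_J(\gamma\otimes b)$ is the image of $[S^1]\times b$ under the map $S^1\times X_{J^\perp}\to X$ given by $\gamma$ and (\ref{product}). Its class is swept, so $\omega$ vanishes on it. By (\ref{factorization}), every directional derivative of $F$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}
Write (\ref{system}) in the coordinates given by the edges of $X$. There are $O(m)$ unknowns. Membership in $U_J(w)$ says that certain coordinates vanish and that the boundary is zero. So every equation has integer coefficients, and the sum of their absolute values is bounded in terms of $X$. The right-hand sides are bounded by Lemma \ref{counting} (2).

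Choose a maximal nonsingular square submatrix of the coefficient matrix, and set the unknowns outside it equal to zero. Since the system is consistent, solving the square system gives a point $\xi\in L$. The determinant is a nonzero integer. By Cramer's rule and Hadamard's inequality applied to the rows, all coordinates of $\xi$ have absolute value at most $C_1^m$, where $C_1$ depends only on $X$. By Lemma \ref{constant},
$$|\omega(\ch(z))|=|F(\mu)|=|F(\xi)|\leq C_2\,m\,(1+C_1^m)^n,$$
where $C_2$ depends only on $X$ and $\omega$. This proves the theorem.\qed

\section{Volume finiteness and mapping degree}\label{Sec-finiteness}

We now combine the two preceding sections. Note that homomorphisms of groups take swept classes to swept classes.

\begin{proof}[Proof of Theorem \ref{main-volume}]
Clearly (1) implies (2). Suppose that $\langle\omega,g\times\beta\rangle\neq0$. By Thom's theorem \cite{Thom}, a nonzero multiple of $\beta$ is a sum of classes represented by closed oriented manifolds. For one of these, say $M'$, we obtain a representation of $\pi_1(S^1\times M')$ with nonzero volume. Replacing $g$ by $g^k$ multiplies the volume by $k$. So (2) implies (3).

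Assume (3). We prove (\ref{exponential}) first for a group $\Gamma$ as in Section \ref{Sec-rigidity}. A class $\alpha\in H_n(\Gamma;\Z)$ is represented by a cycle of $\Z[W^{*+1}]_\Gamma$ with at most $\|\alpha\|_\Z$ simplices. Let $z$ be its image under the map $\Phi$ of Theorem \ref{straightening}. Then $z$ satisfies the hypothesis of Theorem \ref{rigidity} with $m=c_n\|\alpha\|_\Z$. The map $\ch\circ\Phi$ is a chain map between free resolutions of $\Z$ over $\Z\Gamma$, and it lifts multiplication by $2^{|V|}$. So $\ch(z)$ represents $2^{|V|}\alpha$, and (\ref{exponential}) follows.

In general, by Haglund--Wise \cite{HW}, a finite-index subgroup $\pi'$ of $\pi$ is a retract of a finite-index subgroup of a finitely generated right-angled Artin group. By Davis--Januszkiewicz \cite{DJ}, this Artin group has finite index in a right-angled Coxeter group $W$. So there are a finite-index subgroup $W'\subset W$ containing $\pi'$ and a retraction $R\co W'\to\pi'$. Choose $\Gamma\subset W'$ torsion-free, normal and of finite index in $W$, and put $\pi''=\pi'\cap\Gamma$. The class $(R|_\Gamma)^*\omega$ vanishes on swept classes, so it satisfies (\ref{exponential}). It agrees with $\omega$ on $\pi''$. Let $d=[\pi:\pi'']$. The transfer $\alpha''\in H_n(\pi'';\Z)$ of $\alpha\in H_n(\pi;\Z)$ satisfies
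$$\|\alpha''\|_\Z\leq d\,\|\alpha\|_\Z,\qquad\langle\omega,\alpha''\rangle=d\,\langle\omega,\alpha\rangle.$$
This proves (\ref{exponential}) for $\pi$.

Finally, $H_n(\pi;\Z)$ is finitely generated, and the swept subspace is spanned by integral classes. Hence $\omega$ is a real linear combination of finitely many classes $\omega_i$ which satisfy (3) and have integral periods. For a fixed $M$, each $\vol_{\omega_i}(M,\cdot)$ is integer-valued. It is bounded by (\ref{exponential}), since $\|\rho_*[M]\|_\Z\leq\|[M]\|_\Z$. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-degree}]
Put $n=\dim N$ and $\pi=\pi_1(N)$. The group $\pi$ is torsion-free. A subgroup of infinite index has trivial $H_n$, as it corresponds to a noncompact cover.

Statement (1) implies (2), because $S^1\times M'$ has self-maps of all degrees. Suppose that (3) fails. Then some finite-index subgroup acts freely and cocompactly on a CAT(0) cube complex and has a central element $g$ of infinite order. By \cite[Theorem II.6.12]{BH}, it has a finite-index subgroup of the form $\langle g\rangle\times\Lambda$. Since $H_n(\Lambda)=0$, the fundamental class of the corresponding cover is $g\times\beta$ for some $\beta\in H_{n-1}(\Lambda;\Z)$. Thom's theorem now shows that (2) fails.

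If (3) holds, the centralizer of every $g\neq1$ has infinite index. The class $g\times\beta$ comes from $H_n(Z(g))$, so it is zero. It is also zero for $g=1$. Thus Theorem \ref{main-volume} applies to the orientation class of $N$. This gives (1) and the bound on degrees.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-seminorm}]
A finite functorial semi-norm vanishes on $[S^1]\times\beta$, since a self-map doubles this class. So it vanishes on all swept classes. If $\alpha$ is not swept, choose $\omega$ vanishing on swept classes with $\langle\omega,\alpha\rangle\neq0$. For a space $Y$ and $\beta\in H_n(Y;\R)$, put
$$|\beta|=\sup_{f\co Y\to B\pi}|\langle\omega,f_*\beta\rangle|.$$
This is a functorial semi-norm with $|\alpha|>0$. It is finite by (\ref{exponential}), since $\beta$ is a finite real combination of integral classes. For the last assertion, take the fundamental class of the $4$--manifold constructed in the next section.
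\end{proof}

\section{Manifolds with vanishing volumes}\label{Sec-examples}

In this section, we prove Theorem \ref{main-example}. The examples are higher-dimensional graph manifolds, obtained by the reflection construction of Davis. Fix $n\geq4$.

\subsection{The construction}
Consider the convex polytope
$$\Pi=\{(t,y_1,\dots,y_{n-1})\in\R^n\co 0\leq t\leq n,\ \ 0\leq y_i\leq n-|t-i|\}.$$
Its facets are $l_0=\{t=0\}$, $r_n=\{t=n\}$ and, for $1\leq i\leq n-1$,
$$e_i=\{y_i=0\},\qquad l_i=\{y_i=n-i+t\},\qquad r_i=\{y_i=n+i-t\}.$$
The facet $l_i$ lies over $0\leq t\leq i$, and $r_i$ lies over $i\leq t\leq n$. No point belongs to more than $n$ facets, so $\Pi$ is simple. The disjoint pairs of facets are
\begin{equation}\label{disjoint}
\{e_i,l_i\},\qquad\{e_i,r_i\},\qquad\{l_i,r_j\}\ \text{ for }i<j.
\end{equation}
Any family of pairwise intersecting facets has a common point: first choose $t$ in the intersection of the corresponding intervals, and then choose each $y_i$.

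Let $V$ be the set of facets, and let $W$ be the right-angled Coxeter group in which two facets commute when they meet. Glue $2^{|V|}$ copies of $\Pi$, indexed by $(\Z/2)^V$, by identifying the facet $v$ in any two copies whose indices differ by $v$. Since $\Pi$ is simple, the result $N$ is a closed orientable smooth manifold. By the intersection property above, $N$ is aspherical, and $\pi_1(N)$ is the kernel of $W\to(\Z/2)^V$; see \cite{Davis}.

The pairs (\ref{disjoint}) form a connected graph on $V$, so $W$ is infinite and irreducible. It is not affine, since it is right-angled of rank greater than $2$. By a theorem of Qi \cite{Qi}, every finite-index subgroup of an infinite irreducible nonaffine Coxeter group has trivial center. So $N$ has Property D by Theorem \ref{main-degree}. This proves statement (1).

Cut $N$ along the levels $t=\frac32,\frac52,\dots,n-\frac32$. After rescaling the coordinates $y_j$ for $j\neq i$, the piece of $\Pi$ containing the level $t=i$ is the product of a pentagon with $n-2$ intervals. Each component of its preimage is therefore a \emph{block}
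$$B=F_i\times\prod_{j\neq i}S^1_j,$$
where $F_i$ is a compact surface with boundary and the circle $S^1_j$ corresponds to $y_j$. The boundary components are tori $\prod_{j=1}^{n-1}S_j^1$, and the gluings respect these product decompositions.

\subsection{Efficient cycles}
On a block $B$ with index $i$, let $f_B$ be a self-map that doubles the circle $S^1_{i+1}$ and is the identity on the other factors. For $i=n-1$, use $S_1^1$ instead. Choose relative fundamental cycles $z_B$ whose boundaries consist, with signs, of fixed fundamental cycles $\tau_T$ of the cutting tori $T$.

On a torus $T$, the maps of the two adjacent blocks restrict to maps $f,f'$ of degree $2$. They commute, since they act on different factors. Choose a singular chain $y_T$ in $T$ with $\partial y_T=f_*\tau_T-f'_*\tau_T$. Then
$$f_*^k\tau_T-(f'_*)^k\tau_T=\partial\sum_{j=0}^{k-1}f_*^j(f'_*)^{k-1-j}y_T.$$
So the chain $\sum_B(f_B)_*^kz_B$ can be closed up by $O(k)$ simplices in the tori. The resulting cycle has degree $2^k$ over the interior of each block. Hence $\|2^k[N]\|_\Z=O(k)$, and dividing by $2^k$ shows that the simplicial volume is zero. This proves statement (2).

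\subsection{Representation volumes}
Let $G$ be as in statement (3), and let $\omega_E$ be an invariant volume form on $E=G/H$. By \cite[Lemmas 8.4 and 8.5, Proposition 3.1 (2)]{DLSW}, the Lie algebra of $G$ is reductive, and $[G,G]$ is a closed semisimple subgroup acting transitively on $E$. Let $p\co G\to\bar G$ be the projection onto the adjoint group of the sum of the noncompact simple ideals, and let $S$ be the symmetric space of $\bar G$. There is an equivariant fiber bundle $E\to S$, whose fibers are contractible of dimension $k=n-\dim S$.

If $S=\mathbf H^2$, then $n\leq3$, because compact normal subgroups act trivially on $E$. If $S$ is a point or a real hyperbolic space of dimension at least $3$, then $[G,G]$ has finite center, and $E=S$. In that case $E=\mathbf H^n$, and the volume of any representation is bounded by a multiple of the simplicial volume \cite{Gromov}, which is zero for all finite covers of $N$. We may therefore assume that $S$ is neither a point nor real hyperbolic. In particular $k\leq n-3$.

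\begin{lemma}\label{vanishing}
Let $\bar L$ be the intersection of $\bar G$ with a real algebraic group in its adjoint representation, and put $L=p^{-1}(\bar L)$. The complex of $L$--invariant differential forms on $E$ has no cohomology
\begin{enumerate}
\item in degree $n$, if $\bar L$ is the centralizer of an element $g\neq1$ of $\bar G$;
\item in degrees $n-1$ and $n$, if $\bar L$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\bar L$ has finitely many components. A maximal compact subgroup of it fixes a point of $S$, and the $\bar L$--orbit $O$ of this point is a properly embedded contractible submanifold. Its preimage in $E$ is contractible and has the same codimension. Invariant forms on any contractible manifold with a proper $L$--action compute the continuous cohomology of $L$ \cite[Chapter IX]{BW}. So it suffices to show that $O$ has codimension at least $1$ in case (1) and at least $2$ in case (2).

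In case (1), the displacement of $g$ is constant on $O$. A symmetric space of noncompact type has no nontrivial isometry of constant displacement, so $O\neq S$.

In case (2), the identity component of $\bar L$ is the product of a compact torus and a connected abelian group that is triangular over $\R$. The Lie algebra $\mathfrak u$ of the latter has dimension $\dim O$. By \cite{Mostow}, it lies in an Iwasawa subalgebra $\mathfrak s=\mathfrak a+\mathfrak n$. Recall that $\dim\mathfrak s=\dim S$, that $\mathfrak s$ has trivial center, and that $[\mathfrak s,\mathfrak s]=\mathfrak n$. In particular $\mathfrak u\neq\mathfrak s$. Suppose that $\mathfrak s=\mathfrak u\oplus\R y$. Then $\mathrm{ad}(y)\co\mathfrak u\to\mathfrak n$ is bijective, so $\dim\mathfrak a=1$. If $\mathfrak u\neq\mathfrak n$, take $x\in\mathfrak u\setminus\mathfrak n$. The map $\mathrm{ad}(x)$ has rank at most $1$ on $\mathfrak s$ and is invertible on $\mathfrak n$, so $\dim\mathfrak n=1$. Either way $\mathfrak n$ is abelian, and $S$ is real hyperbolic. This contradicts our assumption.
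\end{proof}

Let $N'$ be a finite cover of $N$, cut along the lifted tori, and let $\rho\co\pi_1(N')\to G$ be a representation. Its volume is $\int_{N'}D^*\omega_E$, where $D$ is any smooth equivariant map of the universal cover to $E$. For each cutting torus $T$, let $L_T\subset G$ be the preimage of the Zariski closure of $p\rho(\pi_1(T))$. By Lemma \ref{vanishing} (2), there is an $L_T$--invariant primitive $\alpha_T$ of $\omega_E$. We choose it for one lift of $T$ and translate it to the others. For each block $B$ of $N'$, put
$$\varepsilon(B)=\int_BD^*\omega_E-\sum_{T\subset\partial B}\int_TD^*\alpha_T.$$
Each torus occurs twice with opposite orientations, so the volume of $\rho$ is $\sum_B\varepsilon(B)$. By Stokes' theorem, $\varepsilon(B)$ may be computed with any equivariant map defined on the universal cover of $B$. We show that it is zero. The block $B$ is a torus bundle over a surface, and the fundamental group $A$ of the fiber is central in $\pi_1(B)$.

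Suppose first that $p\rho(A)$ contains an element $g\neq1$. The preimage $L$ of its centralizer contains $\rho(\pi_1(B))$ and the groups $L_T$ of the boundary tori. By Lemma \ref{vanishing} (1), the form $\omega_E$ has an $L$--invariant primitive $\alpha$. By Lemma \ref{vanishing} (2), each $\alpha-\alpha_T$ is the differential of an $L_T$--invariant form. Stokes' theorem gives $\varepsilon(B)=0$.

Suppose next that $p\rho(A)$ is trivial. Choose a smooth equivariant map to $S$ that factors through the universal cover of the base surface. It lifts to a smooth equivariant map $D$ to $E$, since the fibers of $E\to S$ are contractible. The rank of $D$ is at most $k+2<n$, and its rank along the boundary is at most $k+1<n-1$. So all the integrands in $\varepsilon(B)$ vanish.

This proves statement (3), and with it Theorem \ref{main-example}.\qed

\section{Conclusions}

For virtually compact special groups, a circle factor is the only source of infinitely many volumes on a fixed manifold. This decides Property D for the corresponding aspherical manifolds. The resulting finiteness holds in cases where the simplicial volume and the representation volumes of \cite{DLSW} vanish on every finite cover. We end with three questions.

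\begin{question}
Does a closed oriented nonpositively curved manifold have Property D whenever its universal cover has no Euclidean factor?
\end{question}

Theorem \ref{main-degree} needs some hypothesis on the group. Torus bundles with Sol geometry satisfy its condition (3), but they have self-coverings of degree greater than one.

\begin{question}
Does Theorem \ref{main-volume} hold for mapping class groups of surfaces?
\end{question}

Our proof uses a bounded decomposition of simplices into products of paths, together with the finiteness of the group $Q$ that records how these products sit in the quotient. The product regions of mapping class groups suggest a similar approach.

\begin{question}
Do the manifolds of Theorem \ref{main-example} have virtually vanishing representation volume for every connected Lie group whose representation volume is always finite?
\end{question}

A positive answer would settle \cite[Question 1]{DLSW} in full.

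\end{document}
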